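\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb R}
\newcommand{\Px}{\mathbb P_x}
\newcommand{\Ex}{\mathbb E_x}
\newcommand{\EF}{\mathbb E_F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tN}{\widetilde\nabla}
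\newcommand{\tH}{\widetilde{\operatorname{Hess}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Sharp Differential Harnack Inequalities on Path Space\\ under Lower Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslhofer, Kopfer and Naber proved a Li-Yau inequality on the path space $P_xM$ of a Ricci-flat manifold. On other manifolds their estimate has error terms, which involve $\Rm$, $\nabla\Ric$ and the $L^2$-norm of the function. We introduce a damped version $\tD_\varphi$ of their $\varphi$-Laplacian, equal to it when $\Ric=0$, and prove that
\[
\frac{\Ex[\tD_\varphi F]}{\Ex[F]}-\frac{|\Ex[\tN_\varphi F]|^2}{\Ex[F]^2}+\frac n2\norm{\varphi}^2\geq0
\]
for nonnegative $F:P_xM\to\RR$ on every complete manifold with $\Ric\geq0$. This contains both their Ricci-flat theorem and the full Li-Yau inequality.

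We prove a corresponding inequality for every lower bound $\Ric\geq K$. Its constant is optimal on each manifold, and no finite constant works if $\Ric\geq K$ fails at some point. We also obtain matrix inequalities on path space, without errors, under the curvature hypotheses of Hamilton and of Cao-Ni. Finally, for the original $\varphi$-Laplacian we show that the error vanishes only if $\Ric=0$, and we bound it in terms of $\Ric$, the gradient of the scalar curvature, and the entropy of $F$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Differential Harnack Inequalities on Manifolds}

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold whose Ricci curvature is bounded below, and $f_t=H_tf$ is the solution of $\partial_tf_t=\Delta f_t$ with initial value $f$. For $\Ric\geq0$ and positive solutions, Li and Yau \cite{LY} proved
\begin{equation}\label{e:LY}
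\frac{\Delta f_t}{f_t}-\frac{|\nabla f_t|^2}{f_t^2}+\frac n{2t}\geq0\,.
\end{equation}
The left side is the trace of the tensor $\nabla^2\ln f_t+\frac{g}{2t}$. Hamilton \cite{Ham} showed that this tensor is nonnegative if $\sec\geq0$ and $\nabla\Ric=0$. Cao and Ni \cite{CN} showed that its $(1,1)$-part is nonnegative on K\"ahler manifolds of nonnegative bisectional curvature. The goal of this paper is to lift these three estimates to path space, keeping their curvature hypotheses and their constants.

\subsubsection*{Harnack Inequalities on Path Space $P_xM$}

Fix $x\in M$ and $T>0$. Let $P_xM$ be the space of continuous paths $\gamma:[0,T]\to M$ with $\gamma_0=x$, equipped with the Wiener measure $\Px$ for the generator $\Delta$. We identify $T_{\gamma_t}M$ with $T_xM=\RR^n$ by stochastic parallel transport. Thus the Ricci tensor at $\gamma_t$ becomes a symmetric matrix $\Ric_t$, and the anti-development of $\gamma$ is a Brownian motion $W_t$ in $\RR^n$. A \emph{cylinder function} is a function
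\[
F(\gamma)=f(\gamma_{t_1},\dots,\gamma_{t_k}),\qquad 0<t_1<\dots<t_k\leq T,\quad f\in C_c^\infty(M^k)\,.
\]
We write $\nabla_if$ for the gradient in the $i$-th variable, evaluated along the path. Nonnegative functions are always assumed not to vanish identically. Let $H^1_0$ be the space of $\varphi:[0,T]\to\RR$ with $\varphi(0)=0$ and $\norm\varphi^2=\int_0^T\dot\varphi^2dt<\infty$, and abbreviate $\varphi_i=\varphi(t_i)$.

Haslhofer, Kopfer and Naber \cite{HKN} associated to each $\varphi\in H_0^1$ a $\varphi$-gradient and a $\varphi$-Laplacian, the latter being a partial trace of the Hessian for the Markovian connection of Cruzeiro-Malliavin \cite{CM}. By \cite[Sec.~4.4]{HKN}, these operators act on cylinder functions by
\begin{equation}\label{e:markov}
\nabla_\varphi F=\sum_i\varphi_i\nabla_if,\qquad
\Delta_\varphi F=\sum_{i,j}\varphi_i\varphi_j\tr\nabla_i\nabla_jf+\sum_i\ip{\nabla_if,\int_0^{t_i}\varphi^2\Ric_t\circ\, dW_t}.
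\end{equation}
Their main theorem says that if $\Ric=0$, then every nonnegative $F$ satisfies
\begin{equation}\label{e:HKN}
\frac{\Ex[\Delta_\varphi F]}{\Ex[F]}-\frac{|\Ex[\nabla_\varphi F]|^2}{\Ex[F]^2}+\frac n2\norm\varphi^2\geq0\,.
\end{equation}
On general manifolds they proved \eqref{e:HKN} with $\frac n2$ replaced by
\begin{equation}\label{e:HKNerror}
\frac n2+C_T(\Ric)+C_T(\Rm,\nabla\Ric)\frac{\Ex[F^2]^{1/2}}{\Ex[F]}\,.
\end{equation}
Their matrix inequality has errors of the same kind unless $M$ is flat. In particular, these results recover \eqref{e:LY} only on Ricci-flat manifolds.

We will see that \eqref{e:HKN} is false on every manifold with $\Ric$ and $\nabla\Ric$ bounded that is not Ricci-flat. To reach $\Ric\geq0$, one therefore has to extend the operators differently beyond the Ricci-flat case.

\subsection{The Damped $\varphi$-Gradient and $\varphi$-Laplacian}

For $s\leq t$, let $Q_{s,t}$ be the damped parallel transport,
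\begin{equation}\label{e:Q}
\partial_tQ_{s,t}=-\Ric_tQ_{s,t},\qquad Q_{s,s}=I,\qquad Q_t:=Q_{0,t}\,.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$.

\begin{definition}[damped $\varphi$-gradient and $\varphi$-Laplacian]\label{d:damped}
For a cylinder function $F$ and $j\leq i$ put $\Delta_{ij}f=\Delta_{ji}f=\sum_a\nabla_j\nabla_if(e_a,Q_{t_j,t_i}e_a)$. We define
\[
\tN_\varphi F=\sum_i\varphi_i\,Q_{t_i}^*\nabla_if,\qquad\tD_\varphi F=\sum_{i,j}\varphi_i\varphi_j\,\Delta_{ij}f\,.
\]
\end{definition}

If $\Ric=0$, then $\tN_\varphi=\nabla_\varphi$ and $\tD_\varphi=\Delta_\varphi$. The operator $\tN_\varphi$ is a component of the damped gradient of Fang-Malliavin \cite{FM}.

To interpret $\tD_\varphi$, suppose $\Ric\geq0$ and fix $\gamma$. Solve $dZ_t=-\Ric_tZ_t\,dt+\sqrt{2\Ric_t}\,dw_t$, where $w$ is an auxiliary standard Brownian motion and $Z_0$ is an independent standard Gaussian vector. Each $Z_t$ is standard Gaussian, and the covariance of $Z_t$ and $Z_s$ is $Q_{s,t}$. Thus $\tD_\varphi F$ is the average of the Hessian of $f$ in the direction $\varphi Z$. In the Ricci-flat case $Z$ is parallel, and this is the $n$-dimensional trace used in \cite{HKN}.

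\subsection{Differential Harnack Inequalities for Nonnegative Ricci Curvature}

\begin{theorem}[Differential Harnack inequality on path space]\label{t:main}
Assume $\Ric\geq0$. Then for every nonnegative cylinder function $F$ and every $\varphi\in H^1_0$,
\begin{equation}\label{e:main}
\frac{\Ex[\tD_\varphi F]}{\Ex[F]}-\frac{|\Ex[\tN_\varphi F]|^2}{\Ex[F]^2}+\frac n2\norm\varphi^2\geq0\,.
\end{equation}
\end{theorem}

No upper bound on the curvature is assumed, and no bound on its derivatives. All our inequalities extend to nonnegative $F\in L^2(P_xM)$; see Remark \ref{r:L2}.

\begin{example}[Li-Yau inequality]\label{ex:LY}
Take $F=f(\gamma_T)$ and $\varphi(t)=t/T$. Then $\tD_\varphi F=\Delta f(\gamma_T)$ and $\tN_\varphi F=Q_T^*\nabla f(\gamma_T)$. Their expectations are $\Delta f_T(x)$ and $\nabla f_T(x)$, and $\norm\varphi^2=1/T$. Hence \eqref{e:main} becomes \eqref{e:LY}, for all manifolds with $\Ric\geq0$.
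\end{example}

\subsection{Differential Harnack Inequalities for General Lower Bounds}

For $K\in\RR$, set $\varphi^r(t)=\varphi(t)-\varphi(t\wedge r)$ and
\[
\tD^K_\varphi=\tD_\varphi-2K\int_0^Te^{-2Kr}\,\tD_{\varphi^r}\,dr\,.
\]
The associated Harnack expression is
\begin{equation}\label{e:HK}
\cH^K_\varphi(F)=\frac{\Ex[\tD^K_\varphi F]}{\Ex[F]}-\frac{|\Ex[\tN_\varphi F]|^2}{\Ex[F]^2}+\frac n2\int_0^Te^{-2Kt}\dot\varphi^2\,dt\,.
\end{equation}
For $K=0$ this is the left side of \eqref{e:main}. We can compute its infimum exactly.

\begin{theorem}[Optimal Harnack inequality on path space]\label{t:K}
Let $K\in\RR$, $x\in M$ and $0\neq\varphi\in H^1_0$. Then, with the infimum taken over nonnegative cylinder functions,
\[
\inf_F\cH^K_\varphi(F)=\begin{cases}0&\text{if }\Ric\geq K\text{ on }M,\\-\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

So the constant is optimal for each individual manifold, and a single base point and a single test function detect the bound $\Ric\geq K$ on all of $M$. This may be compared with the first order estimates on path space in \cite{Nab,HN}, which characterize two-sided Ricci bounds.

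\begin{example}[Li-Yau inequalities for $\Ric\geq K$]
Take $F=f(\gamma_T)$ and $\varphi(T)=1$, and put $V(r)=e^{-Kr}(1-\varphi(r))$. Then $\cH^K_\varphi(F)\geq0$ reads
\[
\Big(1-2K\int_0^TV^2dr\Big)\frac{\Delta f_T}{f_T}-\frac{|\nabla f_T|^2}{f_T^2}+\frac n2\int_0^T(\dot V+KV)^2dr\geq0\,,
\]
where $V$ is any $H^1$-function with $V(0)=1$ and $V(T)=0$. This is the family of Baudoin-Garofalo \cite{BG}, and optimizing over $V$ gives the inequality of Bakry-Bolley-Gentil \cite{BBG}. The optimality in Theorem \ref{t:K} refers to all cylinder functions. We do not determine the best inequality for functions of a single time when $K\neq0$.
\end{example}

\subsection{Differential Matrix Harnack Inequalities on Path Space}

Write $R_{abcd}$ for the curvature tensor, with $R_{abba}$ the sectional curvature. For a $2$-tensor $h$ set $\cR(h)_{ab}=\sum_{c,d}R_{acdb}h_{cd}$, so that $\cR(g)=\Ric$, and let
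\[
\cL h=2\cR(h)-\Ric\cdot h-h\cdot\Ric
\]
be the curvature term of the Lichnerowicz Laplacian. Given a symmetric matrix $A$, define $C_t$ along $\gamma$ by
\begin{equation}\label{e:C}
\dot C_t=\cL_tC_t,\qquad C_0=A\,.
\end{equation}

\begin{definition}[damped $\varphi$-Hessian]
For $j\leq i$ put $\Delta^A_{ij}f=\Delta^A_{ji}f=\sum_a\nabla_j\nabla_if(e_a,Q_{t_j,t_i}C_{t_j}e_a)$. The symmetric tensor $\tH_\varphi F$ on $T_xM$ is defined by
\[
\langle\tH_\varphi F,A\rangle=\sum_{i,j}\varphi_i\varphi_j\,\Delta^A_{ij}f\,.
\]
\end{definition}

For $A=I$ we have $C_t\equiv I$, so $\tr\tH_\varphi F=\tD_\varphi F$. On flat manifolds $\tH_\varphi$ is the $\varphi$-Hessian of \cite{HKN}.

\begin{theorem}[Differential Matrix Harnack inequality on path space]\label{t:matrix}
Let $F$ be a nonnegative cylinder function, $\varphi\in H^1_0$ and $v\in T_xM$. Put $A=v\otimes v$ if $\sec\geq0$ and $\nabla\Ric=0$, or $A=v\otimes v+Jv\otimes Jv$ if $M$ is K\"ahler with nonnegative bisectional curvature. In either case,
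\begin{equation}\label{e:matrix}
\ip{\frac{\Ex[\tH_\varphi F]}{\Ex[F]}-\frac{\Ex[\tN_\varphi F]\otimes\Ex[\tN_\varphi F]}{\Ex[F]^2}+\frac12\norm\varphi^2g_x\,,\,A}\geq0\,,
\end{equation}
and the infimum of the left side over $F$ is zero.
\end{theorem}

For $F$ and $\varphi$ as in Example \ref{ex:LY}, Lemma \ref{l:mart} gives $\Ex\langle\tH_\varphi F,A\rangle=\langle\nabla^2f_T,A\rangle$. We thus recover the estimates of Hamilton and of Cao-Ni.

\subsection{The Markovian $\varphi$-Laplacian}

Our last theorem concerns the original operators \eqref{e:markov}. Let $S$ be the scalar curvature, and let
\[
\cE(F)=\Ex\Big[\frac F{\Ex[F]}\ln\frac F{\Ex[F]}\Big]
\]
be the entropy of $F$.

\begin{theorem}[Markovian Harnack inequality]\label{t:markov}
Assume that $\lambda:=T\sup|\Ric|_{\rm op}+T^{3/2}\sup|\nabla S|$ is finite, and let $x\in M$.
\begin{enumerate}
\item For every nonnegative cylinder function $F$ and every $\varphi\in H^1_0$,
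\begin{equation}\label{e:entropy}
\frac{\Ex[\Delta_\varphi F]}{\Ex[F]}-\frac{|\Ex[\nabla_\varphi F]|^2}{\Ex[F]^2}+\Big(\frac n2+8\lambda(1+\lambda)\big(n+\cE(F)\big)\Big)\norm\varphi^2\geq0\,.
\end{equation}
\item Inequality \eqref{e:HKN} holds for all such $F$ and $\varphi$ if and only if $\Ric=0$.
\end{enumerate}
\end{theorem}

By Jensen's inequality, $\cE(F)\leq2\ln\big(\Ex[F^2]^{1/2}/\Ex[F]\big)$. Compared with \eqref{e:HKNerror}, the dependence on $\Rm$ has disappeared, $\nabla\Ric$ is replaced by $\nabla S$, and the dependence on $F$ is logarithmic. Linear growth in $\cE(F)$ is already attained on the round sphere (Example \ref{ex:sphere}).

\subsection{Outline of the Paper}

In Section \ref{s:prelim} we collect facts about the heat flow on one-forms. In Section \ref{s:nonneg} we prove the identity on which the paper rests. In the trace case it reads
\begin{equation}\label{e:introid}
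\Ex[\tD_\varphi F]=\Ex\Big[F\Big(|\delta_0|^2+2\int_0^T\Ric_r(\delta_r,\delta_r)\,dr-\frac n2\norm\varphi^2\Big)\Big],
\end{equation}
where $\delta_r=\frac12\int_r^T\dot\varphi\,Q_{r,t}^*\,dW_t$. Since also $\Ex[\tN_\varphi F]=\Ex[F\delta_0]$, the Harnack expression is a variance plus a Ricci term. In Section \ref{s:general} we pass to general $K$ and compute the infimum. In Section \ref{s:markov} we treat the Markovian $\varphi$-Laplacian.

The idea of integrating by parts twice to exhibit a variance is that of \cite{HKN}. Our second integration by parts, Proposition \ref{p:div}, extends to several times the divergence formula of Elworthy-Li \cite{EL}, Driver-Thalmaier \cite{DT} and Thalmaier-Thompson \cite{TT}. A Feynman-Kac formula for Hessians on Ricci parallel manifolds appears in Wang \cite{Wang}. Stochastic proofs of Li-Yau inequalities on $M$ itself were given by Arnaudon-Thalmaier \cite{AT} and Wang-Cheng \cite{WC}. The new ingredients here are the operators $\tD_\varphi$ and $\tH_\varphi$ and the decomposition \eqref{e:introid}.

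\section{Preliminaries}\label{s:prelim}

\subsection{Wiener Measure and Curvature}

We refer to \cite{Hsu} for stochastic analysis on manifolds. The horizontal lift of $\gamma$ to the orthonormal frame bundle solves $dU_t=\sum_aH_a(U_t)\circ dW^a_t$, where the $H_a$ are the canonical horizontal vector fields and $d[W^a,W^b]_t=2\delta_{ab}\,dt$. The lower Ricci bound $\Ric\geq K_0$ rules out explosion, and gives $|Q_{s,t}|_{\rm op}\leq e^{-K_0(t-s)}$. We write $\Sigma_t$ for the completed filtration. Tensors at $\gamma_t$ are read in the frame $U_t$, and one-forms are identified with vectors. It\^o's formula for a tensor field $h_t$ is
\[
d\big(h_t(\gamma_t)\big)=\sum_a\nabla_ah_t\,dW^a_t+(\partial_t+\Delta)h_t\,dt\,,
\]
where $\Delta$ is the connection Laplacian. The Hodge Laplacian on one-forms is $\Delta_1=\Delta-\Ric$.

We treat three settings simultaneously. Each comes with a parallel bundle $E$ of symmetric $2$-tensors.
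\begin{enumerate}
\item[(a)] $\Ric$ is bounded below, and $E=\RR g$.
\item[(b)] $\sec\geq0$ and $\nabla\Ric=0$, and $E$ consists of all symmetric tensors.
\item[(c)] $M$ is K\"ahler, $R(e,w,w,e)+R(Je,w,w,Je)\geq0$ for all $e,w$, and $E$ consists of the $J$-invariant symmetric tensors.
\end{enumerate}
Let $\Pi$ be the orthogonal projection of $2$-tensors onto $E$.

\begin{lemma}[commutation]\label{l:comm}
In each setting $\cL$ preserves $E$, and $\ip{\cL h,h}\leq0$ for $h\in E$. Moreover, every one-form $\alpha$ satisfies $\Pi\nabla\Delta_1\alpha=(\Delta+\cL)\Pi\nabla\alpha$.
\end{lemma}

\begin{proof}
The invariance of $E$ follows from $\cL g=0$, the symmetries of the curvature tensor, and its $J$-invariance in (c). If $h$ is symmetric with eigenvalues $h_a$, then in an eigenbasis
\[
\ip{\cL h,h}=-\sum_{a,b}R_{abba}(h_a-h_b)^2\,.
\]
This vanishes in (a) and is nonpositive in (b). In (c), choose an eigenbasis made of pairs $e,Je$ and sum over each pair first.

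Commuting derivatives and using the second Bianchi identity gives
\[
\nabla_a(\Delta_1\alpha)_b=\big((\Delta+\cL)\nabla\alpha\big)_{ab}-\sum_c\big(\nabla_a\Ric_{bc}+\nabla_b\Ric_{ac}-\nabla_c\Ric_{ab}\big)\alpha_c\,.
\]
The projection $\Pi$ is parallel, and it commutes with $\cL$ because $\cL$ is self-adjoint and preserves $E$. It remains to see that $\Pi$ annihilates the last sum. In (a) this is the contracted Bianchi identity, and in (b) it is trivial. In (c), pairing the sum with $e\otimes e+Je\otimes Je$ gives
\[
2\nabla_e\Ric(e,\alpha)+2\nabla_{Je}\Ric(Je,\alpha)-2\nabla_\alpha\Ric(e,e)=-2\,d\rho(e,Je,\alpha)=0\,,
\]
since the Ricci form $\rho=\Ric(J\cdot,\cdot)$ is closed.
\end{proof}

From now on $A\in E_x$. By the lemma and $\tr\cL h=0$, the solution of \eqref{e:C} satisfies
\begin{equation}\label{e:Cbounds}
C_t\in E,\qquad|C_t|\leq|A|,\qquad\tr C_t=\tr A\,.
\end{equation}
For deterministic $\psi\in L^2([0,T])$ define
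\begin{equation}\label{e:Y}
Y^\psi_t=Q_t\int_0^t\psi_s\,Q_s^{-1}C_s\,dW_s,\qquad\text{so that}\qquad dY^\psi_t=-\Ric_tY^\psi_t\,dt+\psi_tC_t\,dW_t\,.
\end{equation}
Then $d|Y^\psi|^2\leq-2K_0|Y^\psi|^2dt+2\psi\langle Y^\psi,C\,dW\rangle+2\psi^2|A|^2dt$. By the Burkholder-Davis-Gundy and Gronwall inequalities, $\sup_t|Y^\psi_t|$ lies in $L^q$ for all $q<\infty$, with bounds that are uniform for $\psi$ in bounded subsets of $L^2$.

\subsection{Heat Flow on One-Forms}

Since $M$ is complete, $\Delta$ and $\Delta_1$ are essentially self-adjoint on compactly supported smooth sections, and $dH_\tau f=e^{\tau\Delta_1}df$ for $f\in C_c^\infty(M)$; see \cite{Str}. We use the following standard maximum principle.

\begin{lemma}[maximum principle]\label{l:max}
Let $h$ be a smooth tensor field in $L^2([0,T]\times M)$, bounded at $\tau=0$, with $\ip{(\partial_\tau-\Delta)h,h}\leq c|h|^2$ for some $c\geq0$. Then $|h_\tau|\leq e^{c\tau}\sup|h_0|$.
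\end{lemma}

\begin{proof}
By Kato's inequality, $w=(e^{-c\tau}|h|-\sup|h_0|)_+$ is a weak subsolution of the heat equation with $w_0=0$. Testing with $\chi^2w$, for a compactly supported Lipschitz function $\chi$, gives $\int\chi^2w_\tau^2\leq2\int_0^\tau\!\int|\nabla\chi|^2w^2$. Now let $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$.
\end{proof}

\begin{lemma}[martingales]\label{l:mart}
Let $\alpha$ be a compactly supported smooth one-form, let $0\leq s_0<s_1\leq T$, and put
\[
\beta_s=e^{(s_1-s)\Delta_1}\alpha,\qquad G_s=\beta_s(\gamma_s),\qquad D_s=\ip{C_s,\nabla\beta_s(\gamma_s)}\,.
\]
Then $G$ and $D$ are bounded, and the following are martingales on $[s_0,s_1]$:
\[
Q_{s_0,s}^*G_s\,,\qquad D_s\,,\qquad\langle G_s,Y^\psi_s\rangle-2\int_{s_0}^s\psi_rD_r\,dr\,.
\]
\end{lemma}

\begin{proof}
The form $\alpha_\tau=e^{\tau\Delta_1}\alpha$ is smooth on $[0,T]\times M$. The norms $\norm{\alpha_\tau}_{L^2}$ and
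\[
\norm{\nabla\alpha_\tau}_{L^2}^2\leq-\ip{\Delta_1\alpha_\tau,\alpha_\tau}_{L^2}-K_0\norm{\alpha_\tau}^2_{L^2}
\]
are bounded in $\tau$. So Lemma \ref{l:max} applies to $\alpha_\tau$ and, by Lemma \ref{l:comm}, to $\Pi\nabla\alpha_\tau$. Since $D_s=\ip{C_s,\Pi\nabla\beta_s}$, both $G$ and $D$ are bounded.

It\^o's formula gives
\[
dG_s=\Ric_sG_s\,ds+\sum_a\nabla_a\beta_s\,dW^a_s\,,
\]
and shows that the drift of $\Pi\nabla\beta_s(\gamma_s)$ is $-\cL_s\Pi\nabla\beta_s$. These drifts cancel against those in \eqref{e:Q}, \eqref{e:C} and \eqref{e:Y}, and $d[G,Y^\psi]_s$ has trace $2\psi_sD_s\,ds$. Hence the three processes are local martingales. Each is dominated by an integrable random variable.
\end{proof}

\subsection{Integration by Parts}

The next formula is well known \cite{FM,Hsu}. We include the proof because we will reuse its notation.

\begin{proposition}[integration by parts]\label{p:ibp}
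Let $F$ be a cylinder function, and let $h_t$ be an adapted $\RR^n$-valued process with $\Ex\int_0^T|h_t|^2dt<\infty$. Then
\[
\Ex\Big[F\int_0^T\ip{h_t,dW_t}\Big]=2\sum_i\Ex\ip{\nabla_if,\int_0^{t_i}Q_{t,t_i}h_t\,dt}.
\]
\end{proposition}

\begin{proof}
Finite sums of products approximate $f$ in $C^2$, with supports in a fixed compact set. So we may assume $f=f_1\otimes\dots\otimes f_k$ with $f_j\in C_c^\infty(M)$. Put $F_j=f_j(\gamma_{t_j})$ and $t_0=0$, and define
\[
u_k=1,\qquad u_{j-1}=H_{t_j-t_{j-1}}(f_ju_j)\,.
\]
Then $u_j(\gamma_{t_j})=\Ex[F_{j+1}\cdots F_k\,|\,\Sigma_{t_j}]$. Apply the first martingale of Lemma \ref{l:mart} with $\alpha=d(f_ju_j)$, and use the product rule and downward induction on $j$. This gives, for $s\in[t_{j-1},t_j]$,
\begin{equation}\label{e:grad}
\nabla H_{t_j-s}(f_ju_j)(\gamma_s)=\sum_{l\geq j}\Ex\Big[Q_{s,t_l}^*\nabla f_l(\gamma_{t_l})\prod_{m\geq j,\,m\neq l}F_m\,\Big|\,\Sigma_s\Big].
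\end{equation}
On this interval $\Ex[F|\Sigma_s]=F_1\cdots F_{j-1}\,H_{t_j-s}(f_ju_j)(\gamma_s)$. By It\^o's formula and \eqref{e:grad},
\[
F=\Ex[F]+\int_0^T\Big\langle\sum_{l:\,t_l>s}\Ex[Q_{s,t_l}^*\nabla_lf\,|\,\Sigma_s],\,dW_s\Big\rangle\,.
\]
The It\^o isometry now yields the assertion.
\end{proof}

\section{The Nonnegatively Curved Case}\label{s:nonneg}

In this section we prove \eqref{e:main} and \eqref{e:matrix}. The first two subsections apply in each of the settings (a), (b), (c). In particular, for $A=I$ they need only some lower Ricci bound.

\subsection{A Divergence Formula}

\begin{proposition}[divergence formula]\label{p:div}
For every cylinder function $F$, every index $i$ and every $\psi\in L^2([0,T])$,
\[
\Ex\langle\nabla_if,Y^\psi_{t_i}\rangle=2\sum_j\Big(\int_0^{t_i\wedge t_j}\psi\,ds\Big)\,\Ex[\Delta^A_{ij}f]\,.
\]
\end{proposition}

\begin{proof}
We may again assume that $f$ is a product, and we keep the notation of the previous proof. Define compactly supported smooth one-forms by
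\begin{equation}\label{e:alpha}
\alpha^i=u_i\,df_i,\qquad\alpha^j=f_j\,e^{(t_{j+1}-t_j)\Delta_1}\alpha^{j+1}\quad(1\leq j<i)\,.
\end{equation}
For $j\leq i$ and $s\in(t_{j-1},t_j)$ set
\begin{equation}\label{e:beta}
\beta_s=F_1\cdots F_{j-1}\,e^{(t_j-s)\Delta_1}\alpha^j,\qquad G_s=\beta_s(\gamma_s),\qquad D_s=\ip{C_s,\nabla\beta_s(\gamma_s)}\,.
\end{equation}
Here $\nabla$ does not act on the bounded $\Sigma_{t_{j-1}}$-measurable factor $F_1\cdots F_{j-1}$. Lemma \ref{l:mart} applies on each interval. By construction $G$ extends continuously to $[0,t_i]$, with $G_{t_i}=\Ex[\nabla_if|\Sigma_{t_i}]$. Since $Y^\psi_0=0$, it follows that
\begin{equation}\label{e:GY}
\Ex\langle\nabla_if,Y^\psi_{t_i}\rangle=2\int_0^{t_i}\psi_s\,\Ex[D_s]\,ds\,.
\end{equation}

The function $\Ex[D_s]$ is constant on each interval, so it suffices to compute its jumps. For $j<i$, the first martingale of Lemma \ref{l:mart} and induction give
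\[
\big(e^{(t_{j+1}-t_j)\Delta_1}\alpha^{j+1}\big)(\gamma_{t_j})=\Ex\Big[Q^*_{t_j,t_i}\nabla f_i(\gamma_{t_i})\prod_{m>j,\,m\neq i}F_m\,\Big|\,\Sigma_{t_j}\Big].
\]
The jump of $D$ at $t_j$ comes from the derivative of the factor $f_j$ in \eqref{e:alpha}. Thus
\begin{equation}\label{e:jump}
D_{t_j-}-D_{t_j+}=F_1\cdots F_{j-1}\ip{C_{t_j}\nabla f_j,\,e^{(t_{j+1}-t_j)\Delta_1}\alpha^{j+1}}=\Ex[\Delta^A_{ij}f\,|\,\Sigma_{t_j}]\,.
\end{equation}
At the final time, \eqref{e:grad} gives
\begin{equation}\label{e:final}
D_{t_i-}=F_1\cdots F_{i-1}\Big(u_i\ip{C_{t_i},\nabla^2f_i}+\ip{C_{t_i}\nabla f_i,\nabla u_i}\Big)=\sum_{j\geq i}\Ex[\Delta^A_{ij}f\,|\,\Sigma_{t_i}]\,.
\end{equation}
Hence $\Ex[D_s]=\sum_{j:\,t_j>s}\Ex[\Delta^A_{ij}f]$ for almost every $s<t_i$. Inserting this into \eqref{e:GY} proves the proposition.
\end{proof}

\subsection{A Positive Quadratic Form}

Given $\varphi\in H^1_0$, define
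\begin{equation}\label{e:delta}
N_t=\frac12\int_0^t\dot\varphi_s\,Q_s^*\,dW_s,\qquad\delta_r=(Q_r^*)^{-1}(N_T-N_r)\,.
\end{equation}
The process $\delta_r$ is a continuous version of $\frac12\int_r^T\dot\varphi\,Q_{r,t}^*\,dW_t$. It is not adapted, and it will only be integrated against $dr$.

\begin{theorem}[Harnack identity]\label{t:id}
Put
\[
\Phi=\ip{A\delta_0,\delta_0}+2\int_0^T\ip{\cR_r(C_r)\delta_r,\delta_r}dr\,.
\]
Then $\delta_0$ and $\Phi$ lie in $L^q$ for all $q<\infty$, with bounds uniform for $\varphi$ in bounded subsets of $H^1_0$. Every cylinder function $F$ satisfies
\begin{equation}\label{e:id}
\Ex[\tN_\varphi F]=\Ex[F\delta_0],\qquad\Ex\langle\tH_\varphi F,A\rangle=\Ex\Big[F\Big(\Phi-\frac12\norm\varphi^2\tr A\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
The first identity is Proposition \ref{p:ibp} with $h_t=\frac12\dot\varphi_tQ_tv$, for $v\in\RR^n$. The moments of $\delta_0$ are bounded because $Q$ is. For the second identity write $Y=Y^{\dot\varphi}$. We compute the same It\^o integral in two ways.

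\begin{claim}\label{c:1}
We have $\Ex\langle\tH_\varphi F,A\rangle=\frac12\Ex\big[F\int_0^T\dot\varphi_t\ip{Y_t,dW_t}\big]$.
\end{claim}

\begin{proof}[Proof of the claim]
By Proposition \ref{p:ibp}, the right side is $\sum_i\Ex\big\langle\nabla_if,\int_0^{t_i}\dot\varphi_tQ_{t,t_i}Y_t\,dt\big\rangle$. Using \eqref{e:Y} and integrating by parts in $t$, we get
\[
\int_0^{t_i}\dot\varphi_t\,Q_{t,t_i}Y_t\,dt=Q_{t_i}\int_0^{t_i}\big(\varphi_i-\varphi(s)\big)\dot\varphi_s\,Q_s^{-1}C_s\,dW_s=Y^{(\varphi_i-\varphi)\dot\varphi}_{t_i}\,.
\]
Proposition \ref{p:div} therefore turns the right side into
\[
\sum_{i,j}\big(2\varphi_i\varphi_{i\wedge j}-\varphi_{i\wedge j}^2\big)\,\Ex[\Delta^A_{ij}f]\,.
\]
For $i=j$ the coefficient is $\varphi_i^2$. For $j<i$ the coefficients of $(i,j)$ and $(j,i)$ add up to $(2\varphi_i\varphi_j-\varphi_j^2)+\varphi_j^2=2\varphi_i\varphi_j$. Since $\Delta^A_{ij}=\Delta^A_{ji}$, the claim follows.
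\end{proof}

\begin{claim}\label{c:2}
Almost surely, $\Phi=\frac12\int_0^T\dot\varphi_t\ip{Y_t,dW_t}+\frac12\norm\varphi^2\tr A$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\Lambda_t=Q_t^{-1}C_t(Q_t^*)^{-1}$. By \eqref{e:Q} and \eqref{e:C},
\begin{equation}\label{e:Lambda}
\dot\Lambda_t=2\,Q_t^{-1}\,\cR_t(Q_t\Lambda_tQ_t^*)\,(Q_t^*)^{-1},\qquad\Lambda_0=A\,.
\end{equation}
Hence $\Phi=\Phi_T$ for the adapted process
\begin{align*}
\Phi_t&=\ip{AN_t,N_t}+\int_0^t\big\langle\dot\Lambda_r(N_t-N_r),N_t-N_r\big\rangle\,dr\\
&=\ip{\Lambda_tN_t,N_t}-2\Big\langle N_t,\int_0^t\dot\Lambda_rN_r\,dr\Big\rangle+\int_0^t\langle\dot\Lambda_rN_r,N_r\rangle\,dr\,.
\end{align*}
Apply It\^o's formula to the second line. The three terms $\langle\dot\Lambda_tN_t,N_t\rangle\,dt$ cancel, leaving
\[
d\Phi_t=2\Big\langle\Lambda_tN_t-\int_0^t\dot\Lambda_rN_r\,dr,\,dN_t\Big\rangle+\tr\big(\Lambda_t\,d[N]_t\big)\,.
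\]
Here $\Lambda_tN_t-\int_0^t\dot\Lambda_rN_r\,dr=\int_0^t\Lambda_r\,dN_r=\frac12Q_t^{-1}Y_t$, and $d[N]_t=\frac12\dot\varphi_t^2\,Q_t^*Q_t\,dt$. Thus
\[
d\Phi_t=\tfrac12\dot\varphi_t\ip{Y_t,dW_t}+\tfrac12\dot\varphi_t^2\tr C_t\,dt\,,
\]
and $\tr C_t=\tr A$ by \eqref{e:Cbounds}.
\end{proof}

Together the two claims give \eqref{e:id}. The moment bounds for $\Phi$ follow from Claim \ref{c:2} and those for $Y$.
\end{proof}

\begin{remark}\label{r:L2}
By \eqref{e:id}, the maps $F\mapsto\Ex[\tN_\varphi F]$ and $F\mapsto\Ex\langle\tH_\varphi F,A\rangle$ extend continuously to $L^2(P_xM)$. The same holds for the Markovian operators, by Proposition \ref{p:markov} below. Nonnegative cylinder functions are dense in the nonnegative cone of $L^2$. So our inequalities hold on this cone, and the infima over the two classes agree.
\end{remark}

\subsection{Differential Harnack and Matrix Harnack}

For nonnegative $F$, let $\EF$ be the expectation for the probability measure $F\,\Px/\Ex[F]$. For a random vector $\zeta$, let $\Var_F(\zeta)=\EF|\zeta|^2-|\EF\zeta|^2\geq0$.

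\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:id} in setting (a) with $A=I$. Then $C_r=I$ and $\cR_r(C_r)=\Ric_r$, which gives \eqref{e:introid}. The left side of \eqref{e:main} therefore equals
\[
\Var_F(\delta_0)+2\,\EF\int_0^T\Ric_r(\delta_r,\delta_r)\,dr\geq0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of inequality \eqref{e:matrix}]
We are in setting (b) or (c), and $A\in E_x$ is nonnegative. By Theorem \ref{t:id}, the left side of \eqref{e:matrix} equals
\begin{equation}\label{e:matrixid}
\Var_F(A^{1/2}\delta_0)+2\,\EF\int_0^T\ip{\cR_r(C_r)\delta_r,\delta_r}dr\,.
\end{equation}
A nonnegative element of $E$ is a sum of tensors $e\otimes e$ in (b), and of tensors $e\otimes e+Je\otimes Je$ in (c). By the curvature hypothesis, $\cR$ preserves the cone of nonnegative elements of $E$. So does conjugation by $Q_t^{\pm1}$, since $Q_t$ commutes with $J$ in (c). Picard iteration in \eqref{e:Lambda} now shows that $\Lambda_t$ stays in this cone. Hence so do $C_t$ and $\cR_t(C_t)$, and \eqref{e:matrixid} is nonnegative.
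\end{proof}

The optimality assertion in Theorem \ref{t:matrix} is proved in Section \ref{s:optimal}.

\section{The General Case}\label{s:general}

\subsection{Differential Harnack}

\begin{proposition}[Harnack identity for general $K$]\label{p:K}
For every $K\in\RR$, the random variable
\[
\Psi_K=2\int_0^Te^{-2Kr}\big(\Ric_r(\delta_r,\delta_r)-K|\delta_r|^2\big)\,dr
\]
lies in $L^q$ for all $q<\infty$, and $\cH^K_\varphi(F)=\Var_F(\delta_0)+\EF[\Psi_K]$.
\end{proposition}

\begin{proof}
Let $\delta^r_s$ be the process \eqref{e:delta} associated to $\varphi^r$. For $s\geq r$ we have $\delta^r_s=\delta_s$. For $s\leq r$ we have $\delta^r_s=Q_{s,r}^*\delta_r$, and so $\partial_s|\delta^r_s|^2=2\Ric_s(\delta^r_s,\delta^r_s)$. Thus \eqref{e:introid} for $\varphi^r$ reads
\[
\Ex[\tD_{\varphi^r}F]=\Ex\Big[F\Big(\Xi_r-\frac n2\int_r^T\dot\varphi^2ds\Big)\Big],\qquad\Xi_r=|\delta_r|^2+2\int_r^T\Ric_s(\delta_s,\delta_s)\,ds\,,
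\]
and $\Xi_r$ is bounded in each $L^q$, uniformly in $r$. For any integrable function $p$ on $[0,T]$,
\[
\int_0^Tp\,ds-2K\int_0^Te^{-2Kr}\int_r^Tp\,ds\,dr=\int_0^Te^{-2Ks}p\,ds\,.
\]
Taking $p=2\Ric_s(\delta_s,\delta_s)$ gives $\Xi_0-2K\int_0^Te^{-2Kr}\Xi_r\,dr=|\delta_0|^2+\Psi_K$, so $\Psi_K\in L^q$. Taking also $p=\dot\varphi^2$ and using Fubini's theorem, we obtain
\[
\Ex[\tD^K_\varphi F]=\Ex\Big[F\Big(|\delta_0|^2+\Psi_K-\frac n2\int_0^Te^{-2Ks}\dot\varphi^2ds\Big)\Big].
\]
Together with $\Ex[\tN_\varphi F]=\Ex[F\delta_0]$, this proves the proposition.
\end{proof}

\subsection{The Optimal Constant}\label{s:optimal}

By concentrating $F$, one can make the variance as small as one likes.

\begin{lemma}[localization]\label{l:loc}
Let $\zeta\in L^4(P_xM;\RR^n)$ and $\Psi\in L^2(P_xM)$. Then
\[
\inf_F\big(\Var_F(\zeta)+\EF[\Psi]\big)=\essinf\Psi\,,
\]
where the infimum is over nonnegative cylinder functions.
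\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. Let $c>\essinf\Psi$ and $\eps>0$. Countably many $\eps$-balls cover $\RR^n$, so for one of them the event that $\Psi<c$ and $\zeta$ lies in the ball has positive probability. The indicator $F$ of this event satisfies $\Var_F(\zeta)+\EF[\Psi]\leq\eps^2+c$. Now approximate $F$ in $L^2$ by nonnegative cylinder functions.
\end{proof}

To find the essential infimum we compare with smooth paths. Put $m_t=\int_0^t\dot\varphi\,dW$. By \eqref{e:delta} and the product rule,
\begin{equation}\label{e:deltaODE}
\delta_r=\frac12(m_T-m_r)-\int_r^T\Ric_s\delta_s\,ds\,.
\end{equation}
This equation makes sense for any pair $(U,m)$ of continuous paths. By Gronwall's inequality, $\delta$, $C$ and $\Psi_K$ are continuous functions of $(U,m)$ in the uniform topology. For a smooth curve $h$ in $\RR^n$ with $h_0=0$, let $U^h$ be its horizontal development from $U_0$, and let $m^h_t=\int_0^t\dot\varphi\,\dot h\,ds$.

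\begin{lemma}[support]\label{l:support}
Every uniform neighborhood of $(U^h,m^h)$ contains $(U,m)$ with positive probability.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $\Omega_\eta=\{\norm{W-h}_\infty<\eta\}$. The Stroock-Varadhan approximate continuity theorem \cite[Ch.~VI, Thm.~8.2]{IW} gives
\[
\Px\big(\textstyle\sup_td(U_t,U^h_t)<\eps\,\big|\,\Omega_\eta\big)\to1\qquad\text{as }\eta\to0\,.
\]
The theorem is stated for Stratonovich equations in Euclidean space with bounded smooth coefficients. To apply it, embed the frame bundle and cut off the vector fields outside a compact neighborhood of $U^h$.

The Cameron-Martin density for the shift by $h$ is $\exp(-\frac12\int\langle\dot h,dW\rangle-\frac14\int|\dot h|^2)$. Since $h$ is smooth, it is constant up to a factor $1+O(\eta)$ on $\{\norm W_\infty<\eta\}$. Therefore
\[
\Px\big(\norm{m-m^h}_\infty<\eps\,\big|\,\Omega_\eta\big)=(1+O(\eta))\,\Px\big(\norm m_\infty<\eps\,\big|\,\norm W_\infty<\eta\big)\,.
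\]
By the Gaussian correlation inequality \cite{Roy}, symmetric convex events are nonnegatively correlated under a centered Gaussian measure. So the last conditional probability is at least $\Px(\norm m_\infty<\eps)$, which is positive because $m$ is a Brownian motion run with a bounded deterministic clock. For small $\eta$ the two events thus intersect with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:K}]
By Proposition \ref{p:K} and Lemmas \ref{l:loc} and \ref{l:support},
\[
\inf_F\cH^K_\varphi(F)=\essinf\Psi_K\leq\Psi_K(U^h,m^h)\qquad\text{for every smooth }h\,.
\]
If $\Ric\geq K$, then $\Psi_K\geq0$, and $h=0$ gives $\delta\equiv0$. So the infimum is zero.

Otherwise, there are a point $y\in M$ and a unit eigenvector $w$ of $\Ric$ at $y$ with eigenvalue $\kappa<K$. Choose a Lebesgue point $t_*\in(0,T)$ of $\dot\varphi$ with $\dot\varphi(t_*)\neq0$. Fix a smooth curve $\sigma:[0,1]\to M$ from $x$ to $y$, and a smooth function $\theta:\RR\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $L>0$ and small $\tau>0$ consider the smooth path
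\[
\gamma_t=\begin{cases}\sigma(\theta(t/\tau))&\text{for }t\leq t_*,\\ \exp_y\big(L\,\theta((t-t_*)/\tau)\,w\big)&\text{for }t\geq t_*.\end{cases}
\]
It runs quickly to $y$, waits until $t_*$, runs quickly along a geodesic, and stops. Let $h$ be its anti-development, and identify $w$ with a vector in $\RR^n$ by parallel transport along $\sigma$.

Fix $L$ and let $\tau\to0$. The paths stay in a fixed compact set, so $\Ric_t$ is uniformly bounded. From \eqref{e:deltaODE} we read off the following, with $c$ independent of $\tau$.
\begin{itemize}
\item On $[t_*+\tau,T]$ we have $\delta=0$.
\item On $[t_*,t_*+\tau]$ we have $|\delta|\leq c$, and $\delta_{t_*}\to\frac12L\dot\varphi(t_*)w$, since $t_*$ is a Lebesgue point.
\item On $[\tau,t_*]$ we have $\delta_r=e^{-(t_*-r)\Ric_y}\,\delta_{t_*}$.
\item On $[0,\tau]$ we have $|\delta|\leq c+c\,\tau^{-1/2}\norm{\dot\varphi}_{L^2(0,\tau)}$, so that $\int_0^\tau|\delta_r|^2dr\to0$.
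\end{itemize}
Consequently
\[
\Psi_K(U^h,m^h)\to\frac12L^2\dot\varphi(t_*)^2(\kappa-K)\int_0^{t_*}e^{-2Kr-2\kappa(t_*-r)}\,dr\,.
\]
Letting $L\to\infty$ shows that the infimum is $-\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:matrix}]
The integral in \eqref{e:matrixid} is a continuous function of $(U,m)$, and it vanishes at $(U^h,m^h)$ for $h=0$. By Lemmas \ref{l:loc} and \ref{l:support}, the infimum of \eqref{e:matrixid} is zero.
\end{proof}

\section{The Markovian Case}\label{s:markov}

In this section $\Ric$ and $\nabla S$ are bounded, and $A=I$. The norm $|\cdot|$ of a matrix is the Hilbert-Schmidt norm.

\subsection{The Markovian Harnack Identity}

Define
\begin{gather*}
\Gamma_t=\dot\varphi I+\varphi\Ric_t,\qquad X_t=\int_0^t\Gamma_s\,dW_s,\\
B_t=\int_0^t\varphi\Ric_s\circ\,dW_s=\int_0^t\varphi\Ric_sdW_s+\frac12\int_0^t\varphi\,\nabla S\,ds,\qquad z_t=\int_0^t\dot\varphi B_s\,ds\,.
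\end{gather*}
The second expression for $B$ uses the contracted Bianchi identity. Note that $\int_0^t\varphi\,dB=\varphi B_t-z_t$. Finally, let
\begin{equation}\label{e:Theta}
\xi=2\dot\varphi B+\Ric(\varphi B+z)+\frac12\varphi^2\nabla S,\qquad\Theta=\frac12\int_0^T|\Gamma|^2dt+\frac12\int_0^T\ip{\xi,dW}\,.
\end{equation}
Both $X_T$ and $\Theta$ have moments of all orders.

\begin{proposition}[Markovian Harnack identity]\label{p:markov}
With $\zeta=\frac12X_T$, every cylinder function satisfies
\[
\Ex[\nabla_\varphi F]=\Ex[F\zeta],\qquad\Ex[\Delta_\varphi F]=\Ex\big[F(|\zeta|^2-\Theta)\big]\,.
\]
In particular, the left side of \eqref{e:HKN} equals $\Var_F(\zeta)+\frac n2\norm\varphi^2-\EF[\Theta]$.
\end{proposition}

\begin{proof}
The first identity is Proposition \ref{p:ibp} with $h=\frac12\Gamma v$, because $\int_0^tQ_{s,t}\Gamma_s\,ds=\varphi(t)I$. For the second we need an undamped version of the divergence formula.

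\begin{claim}
For each $i$,
\begin{equation}\label{e:undamped}
\Ex\ip{\nabla_if,X_{t_i}-2B_{t_i}}=2\sum_{j<i}\varphi_j\,\Ex[\tr\nabla_i\nabla_jf]+2\varphi_i\sum_{j\geq i}\Ex[\Delta_{ij}f]\,.
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
Let $f$ be a product. Define $\alpha^j$, $\beta_s$ and $G_s$ by \eqref{e:alpha} and \eqref{e:beta}, but with the connection Laplacian $\Delta$ in place of $\Delta_1$. By Lemma \ref{l:max}, $G_s=\Ex[\nabla_if|\Sigma_s]$ is a bounded martingale with $dG=\sum_a\nabla_a\beta\,dW^a$. In particular $\Ex\int_0^{t_i}|\nabla\beta_s|^2(\gamma_s)\,ds<\infty$. Put $D(s)=\Ex[\Div\beta_s(\gamma_s)]$.

For $\alpha_\tau=e^{\tau\Delta}\alpha^j$, the identity $\Div\Delta_1=\Delta\Div$ gives
\[
(\partial_\tau-\Delta)\Div\alpha_\tau=\Div(\Ric\alpha_\tau)=\ip{\Ric,\nabla\alpha_\tau}+\tfrac12\ip{\nabla S,\alpha_\tau}\,.
\]
Both $\Div\alpha_\tau$ and the right side are continuous curves in $L^2(M)$. As $\Delta$ is essentially self-adjoint, Duhamel's formula holds in $L^2(M)$. For $s>0$ the law of $\gamma_s$ has a density in $L^2(M)$. So by the Markov property, $D$ is absolutely continuous on each interval $(t_{j-1},t_j)$, with
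\[
\dot D(s)=-\Ex\big[\ip{\Ric,\nabla\beta_s}+\tfrac12\ip{\nabla S,G_s}\big]\,.
\]
The right side is in $L^2(0,t_i)$, so $D$ stays bounded as $s\to0$.

Since $d(X-2B)=(\dot\varphi I-\varphi\Ric)\,dW-\varphi\nabla S\,ds$, It\^o's product rule gives, on each interval,
\[
\frac d{ds}\Ex\ip{G_s,X_s-2B_s}=2\dot\varphi D-\varphi\,\Ex\big[2\ip{\Ric,\nabla\beta_s}+\ip{\nabla S,G_s}\big]=\frac d{ds}(2\varphi D)\,.
\]
The computation \eqref{e:jump}, with $Q$ replaced by $I$, shows that $D(t_j-)-D(t_j+)=\Ex[\tr\nabla_i\nabla_jf]$ for $j<i$. The form $\alpha^i$ is unchanged, so $D(t_i-)=\sum_{j\geq i}\Ex[\Delta_{ij}f]$ by \eqref{e:final}. Summing over the intervals and using $\varphi(0)=0$ proves the claim.
\end{proof}

Proposition \ref{p:div} with $\psi=\varphi\dot\varphi$ gives
\[
\sum_i\Ex\langle\nabla_if,Y^{\varphi\dot\varphi}_{t_i}\rangle=\sum_i\varphi_i^2\,\Ex[\Delta_{ii}f]+2\sum_{i<j}\varphi_i^2\,\Ex[\Delta_{ij}f]\,.
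\]
Multiply \eqref{e:undamped} by $\varphi_i$, sum over $i$, and subtract the last identity. The damped terms with $i\neq j$ cancel, and we obtain
\[
\sum_{i,j}\varphi_i\varphi_j\,\Ex[\tr\nabla_i\nabla_jf]=\sum_i\Ex\big\langle\nabla_if,\ \varphi_i(X_{t_i}-2B_{t_i})-Y^{\varphi\dot\varphi}_{t_i}\big\rangle\,.
\]
Adding the first order term of \eqref{e:markov} yields
\[
\Ex[\Delta_\varphi F]=\sum_i\Ex\ip{\nabla_if,Z_{t_i}},\qquad Z=\varphi(X-B)-z-Y^{\varphi\dot\varphi}\,.
\]
Now $d(X-B)=\dot\varphi\,dW-\frac12\varphi\nabla S\,dt$, so the martingale parts in $Z$ cancel. Thus $Z$ is absolutely continuous, $Z_0=0$, and
\[
\dot Z+\Ric Z=\dot\varphi(X-2B)-\tfrac12\varphi^2\nabla S+\Ric\big(\varphi(X-B)-z\big)=\Gamma X-\xi\,.
\]
By Proposition \ref{p:ibp}, $\Ex[\Delta_\varphi F]=\frac12\Ex\big[F\int_0^T\ip{\Gamma X-\xi,dW}\big]$. Finally, It\^o's formula gives $|\zeta|^2=\frac12\int_0^T\ip{\Gamma X,dW}+\frac12\int_0^T|\Gamma|^2dt$. This proves the proposition.
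\end{proof}

\subsection{Differential Harnack}

\begin{proof}[Proof of Theorem \ref{t:markov}]
By parabolic rescaling we may assume $T=1$.

(1) Normalize $\norm\varphi=1$, so that $|\varphi|\leq1$. By Proposition \ref{p:markov}, it suffices to show that
\[
\EF[\Theta]\leq\frac n2+8\lambda(1+\lambda)(n+\cE),\qquad\cE=\cE(F)\,.
\]
Replacing $F$ by $F+\eps$ and letting $\eps\to0$, we may assume that $F$ is bounded between positive constants. We use F\"ollmer's representation of the entropy \cite{Fol}. Write $d\,\Ex[F|\Sigma_t]=\Ex[F|\Sigma_t]\ip{b_t,dW_t}$. By Girsanov's theorem, $W_t-2\int_0^tb\,ds$ is a Brownian motion under $\EF$, and $\cE=\EF\int_0^1|b|^2dt$. Hence, for every $t$,
\[
\big(\EF|B_t|^2\big)^{1/2}\leq\lambda\sqrt{2n}+2\lambda\sqrt\cE+\tfrac12\lambda\leq2\lambda(\sqrt n+\sqrt\cE)\,.
\]
The same bound holds for $z_t$, since $\int_0^1|\dot\varphi|\,dt\leq1$. Therefore
\[
\Big(\EF\int_0^1|\xi|^2dt\Big)^{1/2}\leq4\lambda(1+\lambda)(\sqrt n+\sqrt\cE)+\tfrac12\lambda\leq5\lambda(1+\lambda)(\sqrt n+\sqrt\cE)\,.
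\]
Moreover $\int_0^1|\Gamma|^2dt\leq n(1+\lambda)^2$, and $\frac12\EF\int_0^1\ip{\xi,dW}=\EF\int_0^1\ip{\xi,b}dt$. By the Cauchy-Schwarz inequality,
\[
\EF[\Theta]\leq\frac n2(1+\lambda)^2+5\lambda(1+\lambda)\big(\sqrt{n\cE}+\cE\big)\leq\frac n2+8\lambda(1+\lambda)(n+\cE)\,.
\]

(2) If $\Ric=0$, then $\lambda=0$ and (1) applies. Conversely, suppose that \eqref{e:HKN} holds for all $F$ and $\varphi$. By Proposition \ref{p:markov} and Lemma \ref{l:loc}, for each $\varphi$ we have $\Theta\leq\frac n2\norm\varphi^2$ almost surely.

Take $\varphi(t)=\sin\omega t$ and let $\omega\to\infty$. The processes $B$ and $z=\varphi B-\int\varphi\,dB$ are bounded in $L^4$, uniformly in $t$ and $\omega$. Hence \eqref{e:Theta} gives
\[
0\geq\frac1\omega\Big(\Theta-\frac n2\norm\varphi^2\Big)=I_\omega+\frac12\int_0^1\sin(2\omega t)\,S(\gamma_t)\,dt+O_{L^2}(\omega^{-1})\,,
\]
where $I_\omega=\int_0^1\cos(\omega t)\ip{B_t,dW_t}$. The middle term tends to zero in $L^1$, by the Riemann-Lebesgue lemma and bounded convergence. So the positive part of $I_\omega$ tends to zero in $L^1$. Since $I_\omega$ has mean zero and is bounded in $L^4$, it follows that $\Ex[I_\omega^2]\to0$.

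On the other hand, the drift part of $B_t$ tends to zero in $L^2$, again by the Riemann-Lebesgue lemma. The It\^o isometry then shows that $\Ex|B_t|^2\to\int_0^t\Ex|\Ric_s|^2ds$, boundedly in $t$. Thus
\[
\Ex[I_\omega^2]=2\int_0^1\cos^2(\omega t)\,\Ex|B_t|^2\,dt\to\int_0^1\!\int_0^t\Ex|\Ric_s|^2\,ds\,dt\,.
\]
The last integral must vanish. Since the heat kernel is positive, $\Ric=0$ on $M$.
\end{proof}

\begin{example}[the entropy term is needed]\label{ex:sphere}
Let $\Ric=\kappa g$ with $\kappa>0$, as on a round sphere. Take $T=1$, $\varphi(t)=t$, and $F=e^{\ip{w,W_1}}\in L^2$ for $w\in\RR^n$. Under $\EF$ the process $W$ has constant drift $2w$, and $\cE(F)=|w|^2$. Since $\Gamma$ is deterministic, $\Var_F(\zeta)$ does not depend on $w$. Moreover
\[
\xi_t=\int_0^tp(s,t)\,dW_s,\qquad p(s,t)=\kappa s\big(2+\kappa(2t-s)\big)>0\quad(0<s<t)\,,
\]
so $\EF[\Theta]=\frac12\int_0^1|\Gamma|^2dt+2|w|^2\iint_{s<t}p\,ds\,dt$. The left side of \eqref{e:HKN} therefore equals $c_1-c_2\,\cE(F)$, with constants $c_1$ and $c_2>0$ independent of $w$. Hence $\cE(F)$ in \eqref{e:entropy} cannot be replaced by a sublinear function of $\cE(F)$. On the same manifolds, the damped inequality \eqref{e:main} holds with no error.
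\end{example}

\end{document}
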